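# Duality and Mock Modularity on Non-Rational Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the holomorphic anomaly equation and $S$-duality for the rank two Vafa–Witten partition function on every non-rational Kähler surface with $b_2^+=1$ and $b_1=0$. The partition function is the one defined by Tanaka and Thomas, with its instanton and monopole branches and its $\chi_y$ refinement. The first Chern class may be any class that is not even, modulo torsion, on the minimal model. We also solve the equation. On a minimal surface of general type, the partition function is $-|H_1|$ times that of a del Pezzo surface plus an explicit Jacobi form. In particular, Hurwitz class numbers govern all fake projective planes. The main tool is an equivalence between virtual $\chi_y$-genera and Donaldson invariants.

## 1 Introduction

$S$-duality predicts that the partition function of twisted $\mathcal N=4$ super Yang–Mills theory on a four-manifold is modular in the coupling $\tau=\tau_1+i\tau_2$. On $\mathbb{CP}^2$, Vafa and Witten found that this holds only after a nonholomorphic term is added to the instanton sum [1]. Dabholkar, Putrov and Witten derived the resulting anomaly from the effective theory on the Coulomb branch, and extended the derivation to Kähler surfaces with $b_2^+=1$, $b_1=0$ [2].

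That derivation rests on a path integral, and it does not determine the holomorphic part of the partition function. It can be compared with the actual invariants on rational surfaces, in chambers where the Higgs field vanishes and the moduli spaces are smooth. All other surfaces in this class are elliptic or of general type. On them the moduli spaces can be obstructed and a monopole branch appears. In this paper we compute the invariants on these surfaces and prove the anomaly equation.

Let $X$ be a smooth projective surface with $h^{0,1}=h^{0,2}=0$. These are exactly the compact Kähler surfaces with $b_2^+=1$, $b_1=0$. Let $K$ be the canonical class, and put
$$\Lambda=H^2(X,\mathbb Z)/\text{torsion},\qquad b=\operatorname{rk}\Lambda=10-K^2,\qquad \nu=|H_1(X,\mathbb Z)|.$$
Fix a Kähler class $J$ with $J^2=1$ that is orthogonal to no nonzero vector of $\Lambda$.

If a line bundle $c$ has nonzero image $v\in\Lambda/2\Lambda$, every semistable rank two Higgs pair with determinant $c$ is stable. Let $\mathrm{VW}_{c,d}(y)$ be the refined invariant of [3], where $d=4c_2-c^2-3$. With $q=e^{2\pi i\tau}$ and $y=e^{2\pi iz}$, define
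$$Z_v=\frac1\nu\sum_{c,\,d}(-1)^dq^{d/4}\,\mathrm{VW}_{c,d}(y).\tag{1.1}$$
Here $c$ runs over the $\nu$ lifts of one representative of $v$ in $\Lambda$. We remove the point-like instantons by setting
$$\Phi_v=q^{3/4}(y^{1/2}-y^{-1/2})\,G^{-2}Z_v,\qquad G^{-1}=\prod_{n\ge1}(1-q^ny)(1-q^n)^b(1-q^n/y).\tag{1.2}$$
For $\zeta\in\Lambda\otimes\mathbb C$, let
$$R^J_v(\tau,\zeta)=\frac12\sum_{\xi\in v+2\Lambda}\Big[\operatorname{erf}\Big(\sqrt{\pi\tau_2}\,\big(\xi+\tfrac{\operatorname{Im}\zeta}{\tau_2}\big)J\Big)-\operatorname{sgn}(\xi J)\Big]q^{-\xi^2/4}e^{-\pi i\xi\zeta}.\tag{1.3}$$
Call $v$ *admissible* if its pushforward to the minimal model of $X$ is nonzero. On a minimal surface this just means $v\neq0$.

**Theorem.** *Let $X$ be non-rational. The series $\Phi_v$ with admissible $v$ are components of a vector $(\Phi_v)_{v\in\Lambda/2\Lambda}$ of meromorphic functions, regular at $z=0$. The completion $\widehat\Phi_v=\Phi_v+\nu R^J_v(\tau,zK)$ satisfies*
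$$\begin{aligned}\widehat\Phi_v(\tau+1,z)&=i^{-v^2}\,\widehat\Phi_v(\tau,z),\\ \widehat\Phi_v\Big(-\frac1\tau,\frac z\tau\Big)&=i\Big(\frac{-i\tau}2\Big)^{b/2}e^{-\pi iK^2z^2/2\tau}\sum_{v'}(-1)^{vv'}\,\widehat\Phi_{v'}(\tau,z).\end{aligned}\tag{1.4}$$
*The vector is given explicitly by (5.1), (5.5) and (5.6).*

The partition function in the normalization of [2] is $\mathcal Z_v=(2\pi i)^{-1}\eta^{-b-2}\,\partial_z\widehat\Phi_v|_{z=0}$. Writing $\xi_-=\xi-(\xi J)J$, we obtain
$$\frac{\partial\mathcal Z_v}{\partial\bar\tau}=\frac{\nu}{16\pi i\,\tau_2^{3/2}\,\eta^{b+2}}\sum_{\xi\in v+2\Lambda}\Big[-KJ+2\pi\tau_2\,(\xi J)(\xi_-K)\Big]\,\bar q^{(\xi J)^2/4}q^{-\xi_-^2/4}.\tag{1.5}$$
For $\nu=1$ and $K$ proportional to $J$, this is the equation of [2]. The second term has the form found there, and on Hirzebruch surfaces in [7].

On a minimal surface of general type the solution is $\Phi=-\nu\,\Phi^{\text{del Pezzo}}+W_0-W_K$. Its parts arise as follows.

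- The factor $\nu$ counts flat line bundles.
- The minus sign appears because the two surfaces have the same lattice and opposite canonical classes.
- The holomorphic terms $W_0$ and $W_K$ come from the two Seiberg–Witten basic classes. The anomaly equation does not see them.

We now describe earlier work. The rational case rests on [4–7], and the unrefined invariants of Enriques surfaces were computed by Oberdieck [8]. Completions in higher rank have been proposed on the basis of string duality [9]. A decomposition into a Coulomb branch integral and Seiberg–Witten terms was derived physically by Manschot and Moore [10]. Furrer and Khlaif refined it and evaluated it on rational and K3 surfaces [11]. Our formulas have this predicted shape.

The functions $W_a$ are those predicted for $b_2^+>1$ in [1, 12, 13]. Their monopole part was established by Arbesfeld, Kool and Laarakker [14], whose result we use. We know of no earlier proof of (1.4) or (1.5) for a properly elliptic surface or a surface of general type with $b_2^+=1$.

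Two ideas in the proof are borrowed. Göttsche observed that on rational surfaces $\chi_y$-genera are related to Donaldson invariants [5]; we prove such a relation without assuming rationality. Göttsche, Nakajima and Yoshioka evaluated Mochizuki's formula by moving a contour [17]; we adapt this to $h^{0,2}=0$.

Section 2 collects the modular functions. Section 3 treats the monopole branch and wall-crossing, and Section 4 treats the instanton branch. Section 5 proves the theorem. Section 6 gives examples and lists the cases not covered. Two calculations are placed in appendices.

## 2 Theta Functions and Duality

Section 2.1 recalls indefinite theta series and Section 2.2 the rational case. Section 2.3 introduces the Seiberg–Witten terms. We call a vector *modular* if it obeys (1.4), and write
$$x_1=q^{1/4}y^{1/2},\qquad x_2=q^{1/4}y^{-1/2},\qquad \chi(a)=1+\tfrac12(a^2-aK).$$
For a power series $Y$ in $x_1,x_2$, let $[Y]_v$ be its part of total degree $\equiv-v^2 \pmod 4$. The zero divisor counts as effective.

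### 2.1 Indefinite Theta Series

For $J,J'$ in the forward cone, put
$$\Theta^{J,J'}_v(\tau,\zeta)=\frac12\sum_{\xi\in v+2\Lambda}(\operatorname{sgn}\xi J-\operatorname{sgn}\xi J')\,q^{-\xi^2/4}e^{-\pi i\xi\zeta}.$$
Zwegers [6], extending [18], proved that $\widehat\Theta^{J,J'}=\Theta^{J,J'}+R^J-R^{J'}$ is modular, with $\zeta^2$ in place of $K^2z^2$.

This remains true when $J'$ is a primitive null vector. In that case $R^{J'}$ is omitted and $\operatorname{sgn}\xi J'$ is replaced by $\operatorname{sgn}\big((\xi+\operatorname{Im}\zeta/\tau_2)J'\big)$. The terms with $\xi J'=0$ then form geometric series, which are continued meromorphically.

Let $\theta_e$ and $\theta_o$ be the sums of $q^{n^2/4}y^{n/2}$ over even and odd $n$, and let $\theta_\pm=\theta_e\pm\theta_o$. We write $\theta_{[m]}$ for $\theta_e$ or $\theta_o$ according to the parity of $m$. The Jacobi theta functions are denoted $\theta_j(\tau,z)$.

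### 2.2 Rational Surfaces

Primes on $X,K,\Phi$ refer to a rational surface. We need only del Pezzo and rational elliptic surfaces. Let $X'$ be such a surface, presented as a blow-up of a Hirzebruch surface with fibre class $F$ and exceptional classes $E_k$. For $v\ne0$, the results of Yoshioka and Göttsche [4, 5] read
$$\Phi'_v=\Theta^{J,F}_v(\tau,zK')-i\,\delta_{vF\text{ even}}\,\frac{\eta(\tau)^3}{\theta_1(\tau,2z)}\prod_k\theta_{[vE_k]}.\tag{2.1}$$
We define $\Phi'_0$ by the same formula. The poles at $z=0$ cancel, and the second term is modular. Hence $\Phi'+R^J(\tau,zK')$ is modular. The same statement holds for $\mathbb{CP}^2$ [4, 7].

### 2.3 Seiberg–Witten Terms

Put
$$\Omega=i\,\frac{\theta_1(\tau,z)}{\theta_4(\tau,z)}\frac{\eta(\tau)^{20}}{\eta(\tau/2)^{10}},\qquad \widetilde\Omega=i\,\frac{\theta_1(\tau,z)}{\theta_2(\tau,z)}\frac{\eta(\tau)^{20}}{\eta(2\tau)^{10}}.$$
For a class $a$ with $\chi(a)=1$, define
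$$Y_a=\Omega\,\theta_+^{aK-K^2}\theta_-^{-aK},\qquad \widetilde Y_a=\widetilde\Omega\,\theta_e^{aK-K^2}\theta_o^{-aK},$$
$$W_{a,v}=-\delta_{v,a}\widetilde Y_a+2^{K^2}(-1)^{av}\,Y_a(\tau,z)+2^{K^2}(-1)^{av}\,i^{v^2}Y_a(\tau+1,z).\tag{2.2}$$

**Lemma 1.** *The vector $W_a-W_{K-a}$ is modular.*

*Proof.* The laws (1.4) define slash operators $S,T$ of a Weil representation. On functions odd in $z$ they satisfy $S^2=(ST)^3=1$. Let $w_1,w_2,w_3$ be the parts of $W_a-W_{K-a}$ coming from the three terms of (2.2).

We have $w_1|T=w_1$. Since $Y_a(\tau+2,z)=-Y_{K-a}(\tau,z)$, the operator $T$ exchanges $w_2$ and $w_3$. The classical transformation laws give
$$\widetilde Y_a(-1/\tau,z/\tau)=-i\,2^{5+K^2/2}(-i\tau)^{b/2}e^{-\pi iK^2z^2/2\tau}\,Y_a(\tau,z),$$
so $S$ exchanges $w_1$ and $w_2$. Finally, $w_3|S=w_1|STS=w_1|T^{-1}ST^{-1}=w_3$. ∎

Suppose $K^2\geq0$. For $a\in\operatorname{Pic}X$ with $\chi(a)\ge1$, exactly one of $a$ and $K-a$ is effective. The class $\beta=K-2a$ has $\beta^2\ge K^2\ge0$, so
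$$\operatorname{sw}(a)=\mathbf 1_{a\text{ effective}}-\tfrac12(1-\operatorname{sgn}\beta J)\tag{2.3}$$
is independent of $J$. It satisfies $\operatorname{sw}(K-a)=-\operatorname{sw}(a)$, and it vanishes identically if $KJ<0$.

Now let $X$ be minimal and non-rational, so that $K$ is nef. If $a$ is effective and $\beta J\ge0$, then $K^2\ge K\beta\ge\sqrt{K^2\beta^2}\ge K^2$. Thus $a$ is numerically proportional to $K$, with $0\le 2aJ\le KJ$, and $a=0$ if $K^2>0$. So $\operatorname{sw}$ is supported on finitely many classes, all with $\chi(a)=1$. For general type the only nonzero values are $\operatorname{sw}(0)=1$ and $\operatorname{sw}(K)=-1$.

Pairing $a$ with $K-a$ gives
$$\sum_a\operatorname{sw}(a)W_{a,v}=\sum_a\operatorname{sw}(a)\Big(-\delta_{v,a}\widetilde Y_a+2^{K^2+1}(-1)^{av}[Y_a]_v\Big).\tag{2.4}$$

## 3 The Monopole Branch and Wall-Crossing

Section 3.1 fixes conventions. In Section 3.2 each monopole contribution is written as a residue. In Section 3.3 the residue theorem gives the dependence on $J$. Throughout this section $X$ may be rational, and $v\neq0$.

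### 3.1 Generalities

At each order in $q$ we may replace $J$ by a nearby integral polarization of odd degree on $c$. In particular, universal sheaves exist.

We write $e^t$ for a line bundle with first Chern class $t$, and $\operatorname{Eu}$ for the Euler class. A complex of vector bundles $V=[V_0\to V_1]$ defines a virtual projective bundle $\pi:\mathbb P(V)\to B$, namely the zero locus of the induced section of $V_1(1)$ on $\mathbb P(V_0)$. Its hyperplane class $h$ satisfies
$$\pi_*f(h)=\operatorname{Res}_{h=0}\,f(h)/\operatorname{Eu}(Ve^h).\tag{3.1}$$
By Siebert's formula [19], the virtual class of a projective scheme depends only on the K-theory class of its virtual tangent bundle.

Let $\mathcal X$ be the multiplicative class with value $(x_2-x_1e^{-t})/(1-e^{-t})$ on $e^t$. At a Higgs pair with underlying sheaf $E$, put $\mathcal T=-R\mathrm{Hom}(E,E)_0$. The virtual tangent bundle of the Higgs moduli space is $\mathcal T-\mathcal T^\vee y$. By virtual Riemann–Roch, a fixed component contributes
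$$\int\operatorname{Eu}(\mathcal T^{\rm fix})\,\mathcal X(\mathcal T)\tag{3.2}$$
to $(-1)^dq^{d/4}\mathrm{VW}_{c,d}$. Here $\mathcal T^{\rm fix}$ is the virtual tangent bundle of the component, and its Chern roots cancel the non-invertible factors of $\mathcal X(\mathcal T)$.

The instanton branch is the moduli space $M_d$ of stable sheaves. It contributes $x_2^d\,\chi^{\rm vir}_{-y}(M_d)$, a symmetric polynomial of degree $d$ in $x_1,x_2$. Its contribution $\Phi^{\rm inst}$ to (1.2) therefore lies in
$$\mathcal A=x_1x_2(x_1-x_2)\,\mathbb Q[[x_1,x_2]]^{S_2}.$$

### 3.2 Monopole Contributions

The other fixed points are sums $E=\mathcal E_1\oplus\mathcal E_2$ with a nonzero map $\mathcal E_1\to\mathcal E_2\otimes K$. Here $\mathcal E_k=I_k\otimes L_k$ for ideal sheaves $I_k$ of points. Put $\xi=L_1-L_2$. Such a pair is stable when $\xi J>0$, and it can exist only if $K-\xi$ is effective.

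On $\mathcal H=X^{[n_1]}\times X^{[n_2]}$, with $n=n_1+n_2$, define
$$\mathcal N=-R\mathrm{Hom}(\mathcal E_1,\mathcal E_2)e^t-R\mathrm{Hom}(\mathcal E_2,\mathcal E_1)e^{-t}.$$
Its two summands have ranks $n-\chi(-\xi)$ and $n-\chi(\xi)$. At $\mathcal E_1\oplus\mathcal E_2e^t$ we have $\mathcal T=T_{\mathcal H}-\mathcal O+\mathcal N$. Including the normalization (1.2), put
$$g_\xi(t)=-x_1x_2\,G^{-2}\sum_{n_1,n_2}\int_{\mathcal H}\operatorname{Eu}(T_{\mathcal H})\,\mathcal X(T_{\mathcal H})\,\mathcal X(\mathcal N),\qquad m(\xi)=\operatorname{Res}_{e^t=1/y}g_\xi\,dt.$$

If $K-\xi$ is effective then $\xi$ is not, so $V=R\mathrm{Hom}(\mathcal E_1,\mathcal E_2\otimes K)$ is a two-term complex. The fixed component is the nested Hilbert scheme $\mathbb P(V)$ [20]. On it $e^t=e^h/y$ and $\mathcal T^{\rm fix}=T_{\mathcal H}-\mathcal O+Ve^h$. By (3.1) and (3.2), these components contribute $m(\xi)$. After the average over $c$, each $\xi\in\operatorname{Pic}X$ with image $v$ occurs with weight one. Hence
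$$\Phi^{\rm mon}_v=\sum_{\substack{\xi\equiv v,\ \xi J>0\\ K-\xi\text{ effective}}}m(\xi).\tag{3.3}$$

Write $V=R\Gamma(K-\xi)-C$, so that $1/\operatorname{Eu}(Ve^h)=h^{-\chi(\xi)}\operatorname{Eu}(Ce^h)$. The class $C$ has rank $n$, and $c_k(C)=0$ for $k>n$ by Carlsson–Okounkov vanishing [20]. So there is no pole when $\chi(\xi)\le0$.

When $\chi(\xi)=1$, the pole is simple and the residue is an integral against $c_n(C)$. This is Laarakker's universal integral [21], which is defined on any surface and depends only on $\chi(\mathcal O)$, $K^2$ and $\xi^2=\xi K$. By [14], its generating series, weighted as in (1.1), is
$$q^{\chi(\mathcal O)/4-K^2/12}\left(\frac{y^{1/2}-y^{-1/2}}{i\,\theta_1(2\tau,2z)\,\eta(2\tau)^9}\right)^{\chi(\mathcal O)}\Big(\frac{\theta_e}{\eta^2}\Big)^{-K^2}\Big(\frac{\theta_e}{\theta_o}\Big)^{\xi^2}.$$
Setting $\chi(\mathcal O)=1$ and applying (1.2), we find
$$m(\xi)=0\ \text{ if }\chi(\xi)\le0,\qquad m(\xi)=\widetilde Y_\xi\ \text{ if }\chi(\xi)=1.\tag{3.4}$$

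### 3.3 Wall-Crossing

Let $J$ cross a wall from $\xi J<0$ to $\xi J>0$. Mochizuki's wall-crossing formula for $h^{0,2}=0$ [15] gives the change in the integral of any descendent insertion $P$. Each of the $\nu$ pairs $(L_1,L_2)$ over the given $\xi\in\Lambda$ contributes
$$\sum_{n_1,n_2}\operatorname{Res}_{t=0}\int_{\mathcal H}\frac{P(\mathcal E_1\oplus\mathcal E_2e^t)}{\operatorname{Eu}(\mathcal N)}.\tag{3.5}$$
Thus $\Phi^{\rm inst}$ changes by $\nu\operatorname{Res}_{e^t=1}g_\xi\,dt$.

Neither $\xi$ nor $-\xi$ is effective, since both are orthogonal to a Kähler class. So $K\mp\xi$ is effective whenever $m(\pm\xi)\ne0$, and $\Phi^{\rm mon}$ changes by $\nu\big(m(\xi)-m(-\xi)\big)$. Since $g_{-\xi}(t)=g_\xi(-t)$, we have $-m(-\xi)=\operatorname{Res}_{e^t=y}g_\xi\,dt$.

Each term of $g_\xi$ is a rational function of $e^t$ with poles only at $1$, $y$ and $1/y$. The sum of the three residues is therefore the value at $e^t=\infty$ minus the value at $e^t=0$.

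In these limits every factor of $\mathcal X(\mathcal N)$ tends to $x_1$ or $x_2$. The Göttsche–Soergel formula for the $\chi_y$-genera of Hilbert schemes turns the sum over $n_1,n_2$ into $G^2$. The difference of the two values is
$$x_1^{1-\chi(-\xi)}x_2^{1-\chi(\xi)}-x_1^{1-\chi(\xi)}x_2^{1-\chi(-\xi)}=q^{-\xi^2/4}\big(y^{-\xi K/2}-y^{\xi K/2}\big).\tag{3.6}$$
Summing over walls gives
$$\Phi^J_v-\Phi^{J'}_v=\nu\,\Theta^{J,J'}_v(\tau,zK).\tag{3.7}$$
By Section 2.1, it suffices to prove the theorem for one $J$.

## 4 The Instanton Branch

Sections 4.1 and 4.2 show that $\Phi^{\rm inst}$ is determined by Donaldson invariants. Section 4.3 gives the information about those invariants that we need.

Let $\bar E=E\otimes(\det E)^{-1/2}$ be the normalized universal sheaf on $M_d\times X$, with Chern classes $\mathsf c_k$. Let $p$ be the class of a point. We write $\langle\cdot\rangle$ for integration over $X$, and $\mu(\alpha)=\langle\alpha\,\mathsf c_2\rangle$. The Donaldson series is
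$$D(\alpha,s)=\sum_d\int_{[M_d]^{\rm vir}}e^{\mu(\alpha)+s\mu(p)}.$$
We give $\alpha$ weight one and $s$ weight two, and $\{\cdot\}_d$ denotes the part of weight $d$.

### 4.1 Reduction to Donaldson Invariants

**Proposition 2.** *There is a linear map $\mathsf L:\mathbb Q[[r,s]]\to\mathcal A$ such that $\Phi^{\rm inst}=\mathsf L\big(D(rK,s)\big)$ for all $X$, $J$ and $v\neq0$. Its matrix entries are universal polynomials in $K^2$. The terms of degree $\le d+3$ in $\Phi^{\rm inst}$ depend only on the terms of weight $\le d$ in $D$.*

*Proof.* Consider polynomials $P$ in the classes $\langle\gamma\,\mathsf m\rangle$, where $\gamma\in\{1,K,p\}$ and $\mathsf m$ is a monomial in $\mathsf c_2,\mathsf c_3,\dots$. By Grothendieck–Riemann–Roch, they include the Chern classes of $\mathcal T$.

We show by induction on $d$ that $\int_{M_d}P$ is a universal $\mathbb Q[K^2]$-linear combination of the integrals of $\mu(K)^j\mu(p)^k$ over $M_d,M_{d-4},\dots$. For $d<0$ the virtual class vanishes.

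*Step 1: terms containing $\mathsf c_k$ with $k\ge3$.* We use the Hecke correspondence studied by Neguţ, which is the geometric counterpart of Nekrasov's $qq$-characters [22]. Let $\mathcal Q$ parametrize inclusions $E'\subset E$ with $E\in M_{d-4}$, $E'\in M_d$ and quotient of length one. The quotient defines a line bundle $\mathcal L$ on $\mathcal Q$.

The scheme $\mathcal Q$ is $\mathbb P(E^\vee)$ over $M_{d-4}\times X$. It is also $\mathbb P(E'K^{-1}[-1])$ over $M_d\times X$. The two descriptions give the virtual tangent bundles
$$\mathcal T_{d-4}+T_X+E^\vee\mathcal L-\mathcal O,\qquad \mathcal T_d+T_X-E'K^{-1}\mathcal L^{-1}-\mathcal O.$$
These agree, because $R\mathrm{Hom}(E,E)-R\mathrm{Hom}(E',E')=E^\vee\mathcal L+E'K^{-1}\mathcal L^{-1}$. So the two virtual classes agree.

Put $\ell=c_1(\mathcal L)-\frac12c_1(E)$. By (3.1), the class $(-\ell-K)^{k-3}$ pushes forward to $\mathsf c_k$ on $M_d\times X$. Hence
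$$\int_{M_d}\langle\gamma\,\mathsf c_k\mathsf m\rangle P'=\int_{\mathcal Q}(-\ell-K)^{k-3}\,\gamma\,\mathsf m\,P'.$$
On $\mathcal Q\times X$ we have $\bar E'=\bar E-e^\ell\mathcal O_\Delta$, where $\Delta$ is the diagonal. Substituting expresses the integrand through $\ell$, $K$, $c_2(X)=(12-K^2)p$ and classes of the same kind for $\bar E$. Pushing forward to $M_{d-4}$ by (3.1) gives a universal polynomial of the same kind, to which the induction hypothesis applies.

*Step 2: terms containing only $\mathsf c_2$.* For dual bases $e_i,e^i$ of $H^2(X)$, we have
$$\mathsf c_2=\mu(p)+\sum_i\mu(e_i)\,e^i+\tfrac{d+3}4\,p.$$
So the remaining $P$ are polynomials in $\mu(K)$, $\mu(p)$ and $\Sigma=\sum_i\mu(e_i)\mu(e^i)$.

We remove $\Sigma$ with the second Virasoro constraint, conjectured by van Bree and proved for $h^{0,1}=h^{0,2}=0$ by Bojko, Lim and Moreira [23]. Write $\mathrm{ch}_k(\gamma)=\langle\gamma\,\mathrm{ch}_k(\bar E)\rangle$. For a polynomial $P$ in the $\mu$-classes, the constraint reads
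$$\int_{M_d}\Big(\mathsf RP+\big[-\Sigma+8\,\mathrm{ch}_4(1)+4\,\mathrm{ch}_2(1)\,\mathrm{ch}_2(p)+5\,\mathrm{ch}_2(p)\big]P\Big)=0.$$
Here $\mathsf R$ is the derivation with $\mathsf R\,\mathrm{ch}_2(\alpha)=6\,\mathrm{ch}_4(\alpha)$ and $\mathsf R\,\mathrm{ch}_2(p)=24\,\mathrm{ch}_4(p)$. Substituting $\mathrm{ch}_2=-\mathsf c_2$ and $\mathrm{ch}_4=\mathsf c_2^2/12-\mathsf c_4/6$ gives
$$\int_{M_d}\Sigma P=(d+3)\int_{M_d}\mu(p)P+(\text{terms containing }\mathsf c_4).$$
If $P\in\mathbb Q[\mu(K),\mu(p),\Sigma]$, the last terms are covered by Step 1, since
$$\sum_i\mu(e_i)\langle e^i\mathsf c_4\rangle=\langle\mathsf c_2\mathsf c_4\rangle-\langle\mathsf c_2\rangle\langle p\,\mathsf c_4\rangle-\mu(p)\langle\mathsf c_4\rangle.$$
Repeating this removes every power of $\Sigma$. Finally, the coefficients of $G^{-2}$ are polynomials in $K^2$. ∎

### 4.2 The Inverse Map

For a new variable $\rho$, let
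$$\vartheta_2=\sum_{n\text{ odd}}\rho^{n^2},\qquad\vartheta_3=\sum_{n\text{ even}}\rho^{n^2},\qquad\vartheta_4=\sum_{n\text{ even}}(-1)^{n/2}\rho^{n^2},$$
$$w=\frac2{\vartheta_2\vartheta_3},\qquad u=\frac{\vartheta_2^2}{\vartheta_3^2}+\frac{\vartheta_3^2}{\vartheta_2^2},\qquad\mathsf T=\frac{w^2\mathsf E_2}{24}-\frac u6.$$
Here $\mathsf E_2$ is the Eisenstein series with nome $\rho^8$. For the Donaldson series, (3.5) depends only on intersection numbers. It was evaluated in [16]; with $i\rho$ as the eighth root of their nome, the result is
$$\delta_\xi(\alpha,s)=(-1)^{\chi(\xi)}\operatorname{Coeff}_{\rho^0}\Big[\rho^{-\xi^2}e^{w\,\xi\alpha/2+\mathsf T\alpha^2-us}\,w^3\vartheta_4^{K^2}\Big].\tag{4.1}$$
For $\Phi(x_1,x_2)\in\mathcal A$, define
$$\mathsf U\Phi=\tfrac12\operatorname{Coeff}_{\rho^0}\Big[\Phi\big(-\rho e^{wr/2},\rho e^{-wr/2}\big)\,e^{K^2\mathsf Tr^2-us}\,w^3\vartheta_4^{K^2}\Big].\tag{4.2}$$
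Since $\delta_{-\xi}=-\delta_\xi$, the map $\mathsf U$ sends the polynomial (3.6) to $\delta_\xi(rK,s)$.

As $\rho\to0$, we have $w\sim\rho^{-1}$, $u\sim\rho^{-2}/4$ and $\mathsf T\sim-\rho^2$. Together with the substitution $\rho\to i\rho$, this shows that $\mathsf U$ sends degree $d+3$ into weights $d,d+4,\dots$.

**Proposition 3.** *The maps $\mathsf L$ and $\mathsf U$ are inverse to each other.*

*Proof.* Truncate at weight $d$ and degree $d+3$. Blow up $\mathbb{CP}^2$ in at least $d+3$ points. For $j,k\ge1$ with $j+k\le d+3$, take
$$c=\xi=E_1+\dots+E_j-E_{j+1}-\dots-E_{j+k}.$$
The wall $\xi^\perp$ meets the Kähler cone near the class of a line. There $KJ<0$, so there is no monopole branch.

Cross this wall at a general point. By (3.6), $\Phi^{\rm inst}$ jumps by $x_1^jx_2^k-x_1^kx_2^j$, plus terms of higher degree from odd multiples of $\xi$. The map $\mathsf U$ sends this jump to the jump of $D(rK,s)$, and $\mathsf L$ sends it back.

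These jumps span the truncation of $\mathcal A$. So $\mathsf{LU}=1$ for all sufficiently negative $K^2$, and by polynomiality for all $K^2$. The two truncated spaces have the same dimension, so also $\mathsf{UL}=1$. ∎

Appendix A shows that, with $\beta=K-2a$,
$$\mathsf UY_a=\exp\big(\beta Kr+\tfrac12K^2r^2+2s\big).\tag{4.3}$$

### 4.3 Mochizuki's Formula

Fix $d$. Twist by an ample line bundle so that $cJ$ is large and $\chi_E=\chi(E)\ge1$. Mochizuki's transition formula for Bradlow pairs $\mathcal O\to E$ holds on any surface [15]. It compares $\mathbb P(R\Gamma(E))$ over $M_d$ with an empty moduli space. The walls are given by rank one pairs $\mathcal O\to I_1(a)$ with $2aJ<cJ$.

When $h^{0,2}>0$, the rank one pairs produce the Seiberg–Witten invariants in [15, Theorem 1.4.6]. In our case they exist only for effective $a$. Then $H^2(a)=0$, and they form the virtual projective bundle $\mathbb P(R\Gamma(I_1(a)))$. By (3.1), the formula becomes
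$$\{D\}_d=\sum_{\substack{a\text{ effective}\\2aJ<cJ}}F^K(a,c),$$
$$F^K(a,c)=-\sum_{n_1+n_2=n}\operatorname{Res}_{t=0}\operatorname{Res}_{h=0}\Big(h+\frac t2\Big)^{\chi_E-1}\int_{\mathcal H}\frac{e^{\mu(\alpha)+s\mu(p)}}{\operatorname{Eu}(\mathcal N)\operatorname{Eu}(R\Gamma(E))}.\tag{4.4}$$
Here $E=I_1(a)e^h\oplus I_2(c-a)e^{h+t}$ and $4n=d+3+(c-2a)^2$.

The expression $F^K$ vanishes if $\chi(a)\le0$, because there is then no pole in $h$. It is a universal function of intersection numbers [24]. We may therefore evaluate it with $K$ replaced by another characteristic vector of the same square.

**Lemma 4.** *If $e\in\Lambda$ and $(K+2e)^2=K^2$, then $F^{K+2e}(a+e,c+2e)=(-1)^{ce}F^K(a,c)$.*

*Proof.* The shift preserves $\lambda=c-K$ and $\beta=K-2a$. Hence it preserves $\chi_E$, $\chi(a)$, $\chi(c-a)$ and $\xi=c-2a=\lambda+\beta$. For $n=0$ the Euler classes give
$$(-1)^{\chi(-\xi)}\,t^{\xi^2+2}\,h^{-\chi(a)}(h+t)^{-\chi(c-a)},$$
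which changes by $(-1)^{ce}$.

Divide the integral by its $n=0$ value and sum with weight $\mathfrak q^n$. By universality and localization on toric surfaces [17], the result is
$$\exp\int_X\big(\mathcal F_0+K\mathcal F_1+K^2\mathcal F_2+c_2(X)\mathcal F_3\big).\tag{4.5}$$
The $\mathcal F_k$ are the leading Taylor coefficients of $\epsilon_1\epsilon_2\log Z$, where $Z$ is the corresponding equivariant series on $\mathbb C^2$. Here $Z$ is the rank two Nekrasov instanton series with one flavour. It is evaluated at Coulomb parameters $\pm(t+\xi)/2$, mass $h+(t+\lambda)/2$ and coupling $\mathfrak qe^{\alpha+sp}$.

This series is invariant under $(\epsilon_1,\epsilon_2)\to(-\epsilon_1,-\epsilon_2)$ [25]. So $\mathcal F_1=0$, and (4.5) is unchanged by the shift. ∎

**Lemma 5.** *If $K^2\ge0$ and $\chi(a)=1$, then*
$$F^K(a,c)-F^K(K-a,c)=2^{K^2+2}(-1)^{ac}\big\{e^{\beta\alpha+\alpha^2/2+2s}\big\}_d.$$

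*Proof.* By Lemma 4, the left side is $(-1)^{ac}$ times
$$F^\beta(0,\lambda+\beta)-(-1)^{cK}F^{-\beta}(0,\lambda-\beta).\tag{4.6}$$
On the conic $A^2=1+2\sigma$, $B^2=1+6\sigma$, consider the differential
$$\omega=(-2)^{1-\chi_E}\sigma^{-n}\Big(\frac{A+B}2\Big)^{\lambda\beta}B^{K^2+1}\Big\{e^{(A\lambda+B\beta)\alpha/2+\sigma\alpha^2/2+(6\sigma-1)s/4}\Big\}_d\,\frac{d\sigma}{\sigma A^2}.\tag{4.7}$$
Appendix B shows that $F^\beta(0,\lambda+\beta)$ is its residue at $(A,B)=(1,1)$. Since $A^2-B^2=-4\sigma$, the substitution $B\to-B$ turns $\omega$ into $-(-1)^{cK}$ times the differential for $-\beta$. So (4.6) is the sum of the residues at $(1,1)$ and $(1,-1)$.

Riemann–Roch gives
$$\lambda\beta+K^2+1+d=2(n+1-\chi_E).\tag{4.8}$$
It follows that $\omega$ is invariant under $(A,B)\to(-A,-B)$. It also follows that $\omega=O(A^{-2\chi_E})\,dA/A$ at infinity, so $\omega$ is regular there. It is regular at $B=0$ because $K^2\geq0$.

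The only poles other than $(\pm1,\pm1)$ are therefore the two simple poles at $A=0$, and (4.6) is minus the residue at one of them. There $\sigma=(B/2)^2=-\frac12$ and $d\sigma/(\sigma A^2)\sim-2\,dA/A$. Minus the residue is
$$2^{K^2+2}(-2)^{n+1-\chi_E}(B/2)^{\lambda\beta+K^2+1+d}\big\{e^{\beta\alpha+\alpha^2/2+2s}\big\}_d,$$
and (4.8) finishes the proof. ∎

Define a series that depends only on $\Lambda,K,c,J$ by
$$\{D^\circ_K\}_d=\sum_{a\in\Lambda,\ 2aJ<cJ}\tfrac12(1-\operatorname{sgn}\beta J)\,F^K(a,c).$$
For a del Pezzo or rational elliptic surface $\operatorname{sw}=0$, so $D=D^\circ_{K'}$. For minimal non-rational $X$, (2.3) and Lemma 5 give
$$\{D\}_d=\nu\{D^\circ_K\}_d+2^{K^2+1}\sum_a\operatorname{sw}(a)(-1)^{ac}\big\{e^{\beta\alpha+\alpha^2/2+2s}\big\}_d.$$
Applying $\mathsf L$ and using (4.3), we obtain
$$\Phi^{\rm inst}_v=\nu\,\mathsf L\big(D^\circ_K(rK,s)\big)+2^{K^2+1}\sum_a\operatorname{sw}(a)(-1)^{av}[Y_a]_v.\tag{4.9}$$

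## 5 The Holomorphic Anomaly

A minimal non-rational surface with $h^{0,1}=h^{0,2}=0$ is of general type or elliptic. We treat these cases in Sections 5.1 and 5.2, and their blow-ups in Section 5.3. Section 5.4 derives (1.5).

### 5.1 Surfaces of General Type

Here $1\le K^2\le9$, so $\Lambda$ is isometric to the lattice of a del Pezzo surface $X'$ with $K'^2=K^2$. We first show that the isometry can be chosen with $K=-K'$.

Place $K$ in the forward cone of $X'$. If $K$ is negative on a $(-1)$-curve, reflection in that curve lowers the positive integer $-KK'$. After finitely many reflections, $K$ is nef on $X'$. The integral class $e=(K+K')/2$ has $\chi(X',e)=1$, and $K'-e$ has negative degree, so $e$ is effective. But $e$ is orthogonal to the ample class $K-K'$. Hence $e=0$.

Take $J$ close to the ray of $K$, so that it is Kähler on both surfaces. Lemma 4 gives $D^\circ_K=(-1)^{cK}D_{X'}$. Since $d\equiv cK+1\pmod2$,
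$$D^\circ_K(rK,s)=(-1)^{cK}D_{X'}(-rK',s)=-D_{X'}(rK',s).$$
By Proposition 2, the first term of (4.9) is $-\nu\Phi'_v$.

A class $\xi$ contributing to (3.3) satisfies $(K-2\xi)^2\ge K^2$ and $|(K-2\xi)J|\le KJ$. Only finitely many classes do so for $J$ in a compact neighbourhood of the ray. For $J$ close enough we therefore have $|(K-2\xi)K|\le K^2$.

The Hodge index theorem now gives $K-2\xi=\pm K$ in $\Lambda$. As $\xi J>0$ and $K-\xi$ is effective, $\xi=K$. So $\Phi^{\rm mon}_v=\delta_{v,K}\widetilde Y_K$, and (2.4) gives
$$\boxed{\;\Phi_v=-\nu\,\Phi'_v+W_{0,v}-W_{K,v}.\;}\tag{5.1}$$

We define $\Phi_0$ by this formula. Since $R^J$ is odd in $\zeta$, we have $\widehat\Phi=-\nu\widehat\Phi'+W_0-W_K$. This is modular by Section 2.2 and Lemma 1. By (3.7), formula (5.1) holds for every $J$, with $\Phi'$ continued by its own wall-crossing formula.

### 5.2 Elliptic Surfaces

Now $b=10$ and $K=\kappa f$ in $\Lambda$, where $f$ is the primitive vector along the fibre and $\kappa\ge0$ is an integer. Choose $g$ with $fg=1$. Then $\Lambda=\langle f,g\rangle\oplus E_8(-1)$ and $g^2\equiv\kappa\pmod 2$.

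For odd $\kappa$, this is the lattice of a rational elliptic surface $X'$ with irreducible fibres and $K'=-f$. For even $\kappa$, it is the lattice of an Enriques surface without $(-2)$-curves. We call these the model surfaces. In both cases $f^\perp=\mathbb Zf\oplus E_8(-1)$.

Let $\Phi^f$ be the limit of $\Phi$, order by order, for polarizations $f+\varepsilon J$ with $\varepsilon\to0$. Walls with $\xi f=0$ cause no jump, by (3.6). Hence
$$\Phi^J_v=\Phi^f_v+\nu\,\Theta^*_v(\tau,\kappa zf),$$
where $\Theta^*$ is the part of $\Theta^{J,f}$ with $\xi f\ne0$.

*The theta series.* Let $\Theta^{E_8}_v(\tau)$ be the sum of $q^{-\xi^2/4}$ over $\xi\in(v+2\Lambda)\cap f^\perp$ modulo $2f$. Evaluate $\widehat\Theta^{J,f}$ at $\zeta=zf+\epsilon J/(fJ)$.

The terms with $\xi f=0$ sum to $\Theta^{E_8}_v/(2\pi i\epsilon)+O(\epsilon)$, because their constant terms cancel under $\xi\to-\xi$. Also $\zeta^2=2z\epsilon+O(\epsilon^2)$. So the $\epsilon^0$ term of the transformation law contains an extra $-z\Theta^{E_8}/(2\tau)$. The anomaly of the Eisenstein series $E_2(\tau)$ cancels it, and we conclude that
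$$\Theta^*(\tau,zf)+R^J(\tau,zf)+\frac{\pi i}{12}\,zE_2(\tau)\,\Theta^{E_8}\quad\text{is modular.}\tag{5.2}$$

*The rational elliptic surface.* If $vf$ is odd, the moduli spaces on $X'$ near $f$ have the Hodge numbers of $X'^{[d/2]}$ [5, 26]. This says that $\Phi'^f_v=[\Omega]_v$. On the same lattice, (2.2) gives
$$W_{0,v}-W_{f,v}=\begin{cases}4[\Omega]_v,&vf\text{ odd},\\ \widetilde\Omega\,(\delta_{v,f}-\delta_{v,0}),&vf\text{ even}.\end{cases}$$
Therefore $\Psi=\Phi'^f-\frac14(W_0-W_f)$ vanishes for odd $vf$. It is explicit by (2.1). Section 2.2, Lemma 1 and (5.2) at $-z$ show that
$$\Psi+\frac{\pi i}{12}\,zE_2(\tau)\,\Theta^{E_8}\quad\text{is modular.}\tag{5.3}$$

By (1.4), a modular vector supported on even $vf$ is invariant under $v\to v+f$. It is thus a function on $E_8/2E_8$, and its transformation law does not involve $g^2$. So $\Psi$ also makes sense on the even lattice, and (5.3) holds there too.

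*The series $D^\circ$.* We claim that for polarizations near $f$,
$$\mathsf L\big(D^\circ_K(rK,s)\big)=\begin{cases}-\kappa\,\Phi'^f_v,&vf\text{ even},\\-\sin(\pi\kappa/2)\,[\Omega]_v,&vf\text{ odd}.\end{cases}\tag{5.4}$$
By Lemma 4, $D^\circ_K$ agrees up to sign with the series $D^\circ$ of the model surface. The latter is the Donaldson series of $X'$, or half that of the Enriques surface. Thus it depends only on $c$ modulo $2\Lambda$, and it jumps by (4.1). The sign is $+1$ for even $vf$. It is $(-1)^{(\kappa+1)/2}$ for odd $vf$ and odd $\kappa$.

For $e\in2E_8(-1)$, consider the isometry
$$\phi(\alpha)=\alpha+(\alpha f)e-(\alpha e)f-\tfrac12e^2(\alpha f)f.$$
It fixes $f$ and is the identity modulo $2$. Showing the polarization as a subscript, we have $D^\circ_{\phi J}(\phi\alpha)=D^\circ_J(\alpha)$. At a fixed order, only walls with $\xi f=0$ separate $J$ from $\phi J$. For $\alpha\in f^\perp$ it follows that
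$$D^\circ_J\big(\alpha-(\alpha e)f\big)-D^\circ_J(\alpha)=\sum_{\xi f=0,\ \ \xi J>0>\xi(\phi J)}\delta_\xi(\alpha).$$

If $vf$ is odd, the sum is empty, so $D^\circ(rf,s)$ is independent of $r$. For odd $\kappa$ this gives (5.4). For even $\kappa$ every $d$ is odd, so $D^\circ(0,s)=0$, which again gives (5.4).

If $vf$ is even, the right side is invariant under translation of $\alpha$ along $f$. So in each weight $D^\circ(rf,s)$ is affine in $r$. Its slope is determined by data in $f^\perp$, and is the same for both model surfaces. Its constant term vanishes because $d$ is odd. Hence $D^\circ_K(r\kappa f,s)=-\kappa D_{X'}(-rf,s)$, which completes the proof of (5.4).

*The monopole branch.* For the polarization $f+\varepsilon J$, the effective class $K-\xi$ in (3.3) has degree less than $\varepsilon KJ$. For small $\varepsilon$ it is therefore orthogonal to $f$. Then $\chi(\xi)\ge1$ forces $\xi=nf$ in $\Lambda$ with $n>0$, and $m(\xi)=\widetilde\Omega$. Since $v\ne0$, the integer $n$ is odd and $v=f$.

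By (2.3),
$$\mathbf 1_{K-\xi\text{ effective}}=-\operatorname{sw}(\xi)+\tfrac12\big(1+\operatorname{sgn}(\kappa-2n)\big).$$
The sum of the last term over odd $n>0$ is $\frac14\big(\kappa-\sin\frac{\pi\kappa}2\big)$. Thus
$$\Phi^{\rm mon}_v=-\sum_a\operatorname{sw}(a)\,\delta_{v,a}\widetilde\Omega+\frac\nu4\Big(\kappa-\sin\frac{\pi\kappa}2\Big)\delta_{v,f}\,\widetilde\Omega.$$

We add this to (4.9), and use (5.4) and (2.4). The result is
$$\boxed{\;\Phi_v=\nu\,\Theta^*_v(\tau,\kappa zf)-\kappa\nu\,\Psi_v+\gamma\,(W_{0,v}-W_{f,v}),\;}\tag{5.5}$$
where
$$\gamma=\sum_{a\,\equiv\,0\text{ in }\Lambda/2\Lambda}\operatorname{sw}(a)-\frac\nu4\sin\frac{\pi\kappa}2.$$
For even $\kappa$, pairing $a$ with $K-a$ gives $\gamma=0$.

We define $\Phi_0$ by (5.5). The $E_2$ terms of (5.2) and (5.3) cancel in $\widehat\Phi$, so $\widehat\Phi$ is modular.

### 5.3 Blow-ups

Let $X_0$ be the minimal model of $X$. Then $\Lambda=\Lambda_0\oplus\bigoplus_k\mathbb ZE_k$, where the $E_k$ are the total transforms of the exceptional curves. Choose $J_0$ on $X_0$ near $K_0$ or near $f$, as above. All its monopole classes then have $\chi(\xi_0)=1$.

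Let $v$ be admissible, with component $v_0\neq0$. Take $J\to J_0$ order by order. The blow-up formula of Kuhn, Leigh and Tanaka [27] multiplies the series of virtual $\chi_y$-genera by $\theta_{[vE_k]}/\prod_n(1-q^n)^2$ for each blow-up. In the normalization (1.2), it multiplies $\Phi^{\rm inst}$ by $\theta_{[vE_k]}$.

For $\xi=\xi_0+\sum n_kE_k$, we have $\chi(\xi)=\chi(\xi_0)-\frac12\sum n_k(n_k-1)$. So the classes contributing to (3.3) are those with $\xi_0$ a monopole class of $X_0$ and $n_k\in\{0,1\}$. For them $\widetilde Y_\xi=\widetilde Y_{\xi_0}\prod_k\theta_{[n_k]}$. The monopole branch is thus multiplied by the same factor.

By (3.7), for arbitrary $J$,
$$\Phi^{X,J}_v=\Phi^{X_0,J_0}_{v_0}\prod_k\theta_{[vE_k]}+\nu\,\Theta^{J,J_0}_v(\tau,zK).\tag{5.6}$$
We use this to define the remaining components. The function $R^{J_0}$ factorizes in the same way as the first term. Hence
$$\widehat\Phi^{X,J}=\widehat\Phi^{X_0,J_0}\prod_k\theta_{[vE_k]}+\nu\,\widehat\Theta^{J,J_0}(\tau,zK),$$
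which is modular. This completes the proof of the theorem. ∎

### 5.4 The Anomaly Equation

Differentiating (1.3), with $\partial_z\operatorname{Im}z=1/2i$, gives
$$\frac{\partial_zR^J_v(\tau,zK)}{2\pi i}\Big|_{z=0}=-\sum_\xi\Big[\frac{\xi K}4\big(\operatorname{erf}(\sqrt{\pi\tau_2}\,\xi J)-\operatorname{sgn}\xi J\big)+\frac{KJ}{4\pi\sqrt{\tau_2}}\,e^{-\pi\tau_2(\xi J)^2}\Big]q^{-\xi^2/4}.$$
The $\tau_2$ derivative of the bracket is
$$\Big[\frac{(\xi J)(\xi_-K)}{4\sqrt{\tau_2}}-\frac{KJ}{8\pi\tau_2^{3/2}}\Big]e^{-\pi\tau_2(\xi J)^2}.$$
Since $\partial_{\bar\tau}$ acts on the bracket as $\frac i2\partial_{\tau_2}$, this proves (1.5).

## 6 Examples and Remaining Cases

*A check on $\mathbb{CP}^2$.* For $c$ the class $H$ of a line, $M_0$ is a point and $\chi_{-y}(M_4)=1+2y+3y^2+2y^3+y^4$. So
$$\Phi'=x_1x_2(x_1-x_2)\big(1+x_1^4+x_1^2x_2^2+x_2^4+\cdots\big).$$
Formula (4.2) gives $3/16$, $5/16$ and $19/16$ for $\mu(H)^4$, $\mu(H)^2\mu(p)$ and $\mu(p)^2$. These are the known Donaldson invariants.

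*The Barlow surface.* Here $\nu=K^2=1$. For $c=K$ and $d=0$, the del Pezzo moduli space is empty. The instanton part of (5.1) gives the count $2^{K^2+2}=8$, in agreement with Kotschick's direct calculation [28].

*Fake projective planes.* Here $X'=\mathbb{CP}^2$, and $(2\pi i)^{-1}\partial_z\Phi'_1|_{z=0}=3\sum_nH(4n-1)q^{n-1/4}$ is the series of Hurwitz class numbers. The anomaly is $-|H_1(X,\mathbb Z)|$ times that of $\mathbb{CP}^2$. The virtual number of stable sheaves with determinant $K$ and $c_2=3$, the invariants of the cotangent bundle, is $2048-|H_1(X,\mathbb Z)|$.

*Dolgachev surfaces.* For multiplicities $2$ and $m$, with $m\geq3$ odd, one finds $\kappa=m-2$ and $\gamma=m/4$. For odd $vf$ and polarizations near the fibre, $\chi^{\rm vir}_{-y}(M_{2n})$ is therefore $m$ times $\chi_{-y}(X^{[n]})$.

We have not computed the invariants for non-admissible $v$, whose definition on the minimal model involves strictly semistable pairs. On a minimal surface, (1.4) determines $\Phi_0$ uniquely from the other components. So (5.1) and (5.5) give the only value compatible with the duality law, but its equality with the Joyce–Song type invariants is not proved here. Fluxes without an integral lift, and gauge groups of higher rank, are also not treated.

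## A Proof of (4.3)

Put $\partial=\rho\,d/d\rho$ and $\mathcal D=\frac14w^2\partial$. We use the classical identities
$$3\partial\log\vartheta_2=\mathsf E_2+\vartheta_3^4+\vartheta_4^4,\qquad3\partial\log\vartheta_3=\mathsf E_2+\vartheta_2^4-\vartheta_4^4,\qquad3\partial\log\vartheta_4=\mathsf E_2-\vartheta_2^4-\vartheta_3^4,$$
together with $3\partial\mathsf E_2=2(\mathsf E_2^2-\mathsf E_4)$ and $w^4\mathsf E_4=16(u^2-3)$. They give
$$\mathcal D\log\vartheta_4=2\mathsf T,\quad\mathcal D\log w=-u-4\mathsf T,\quad\mathcal Du=8-2u^2,\quad\mathcal D\mathsf T=-1-2u\mathsf T-4\mathsf T^2.$$

Under the substitution in (4.2), $\theta_\pm$ becomes $\vartheta_4e^{\mathsf Tr^2}\mathsf b(\pm r)$, where
$$\mathsf b(r)=\vartheta_4^{-1}e^{-\mathsf Tr^2}\sum_n(-1)^{n(n+1)/2}\rho^{n^2}e^{nwr/2}.$$
This is the difference of the two Fintushel–Stern blow-up series [29]. By the identities above, each of its terms satisfies
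$$\mathsf b''=\mathcal D\mathsf b+ur\,\mathsf b'-r^2\mathsf b.$$
Also $\mathsf b(0)=1$, and $\mathsf b'(0)=-1$ by Jacobi's derivative formula. So the Taylor coefficients of $\mathsf b$ are polynomials in $u$. At $u=-2$ the term $\mathcal D\mathsf b$ vanishes, and the solution is $\mathsf b=e^{-r-r^2/2}$.

Next we treat $\Omega$. Its product formula is
$$\Omega=x_1x_2(x_1-x_2)\prod_{m\ge1}\frac{(1-q^m)^{20}(1-q^my)(1-q^m/y)}{(1-q^{m/2})^{10}(1-q^{m-1/2}y)(1-q^{m-1/2}/y)}.$$
The substitution sets $q^{1/2}=-\rho^2$ and $y=-e^{wr}$, and turns $\Omega$ into $\Omega_0\,\mathsf C(r)$. Here $\mathsf C=\operatorname{cn}(ir\sqrt{u+2})$ has nome $\rho^2$ and squared modulus $4/(u+2)$. It satisfies
$$\mathsf C''=(u-6)\mathsf C+8\mathsf C^3,\qquad \mathsf C(0)=1,\qquad \mathsf C'(0)=0.$$
So its coefficients are polynomials in $u$, and $\mathsf C=1$ at $u=-2$.

With $\Pi_k=\prod_m(1-\rho^{km})$, we have $\Omega_0=2\rho^3\Pi_2^8\Pi_8^{12}\Pi_4^{-10}$ and $w=\rho^{-1}\Pi_4^2\Pi_8^{-4}$. Therefore
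$$\tfrac12\Omega_0w^3=\Pi_2^8\Pi_4^{-4}=(\vartheta_3^2-\vartheta_2^2)^2=-\tfrac12\partial\log(u+2).$$
For any polynomial $P$, the constant term of $-\frac12P(u)\,\partial\log(u+2)$ is $P(-2)$. Hence $\mathsf UY_a$ is the value at $u=-2$ of
$$\mathsf C(r)\,\mathsf b(r)^{aK-K^2}\,\mathsf b(-r)^{-aK}\,e^{-us},$$
which is (4.3).

## B Segre Classes and the Differential (4.7)

Take $a=0$ in (4.4), so that $K=\beta$ and $c=\lambda+\beta$. The residue in $h$ produces $c_{n_1}(\mathcal O^{[n_1]})$. This vanishes for $n_1>0$, because $\mathcal O^{[n_1]}$ has a nowhere zero section.

The factor $\operatorname{Eu}(R\Gamma(I_2(c))e^t)$ cancels the first summand of $\mathcal N$. Apply Serre duality to the second summand, and put $L=c+K$. By homogeneity we may set $t=1$ and take the part of weight $d$. This gives
$$F^K(0,c)=(-1)^d(-2)^{1-\chi_E}\Big\{e^{-c\alpha/2-s/4}\,\mathcal S_n\Big\}_d,\qquad \mathcal S_n=\int_{X^{[n]}}\frac{e^{\mu_n(\alpha)+s\mu_n(p)}}{c(L^{[n]})}.\tag{B.1}$$
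Here $\mu_n$ is the slant product with the universal subscheme, and $c(L^{[n]})$ is the total Chern class.

We claim that for $\chi(\mathcal O)=1$ and $\mathfrak q=\sigma(1+2\sigma)^2$,
$$\begin{aligned}\sum_n\mathfrak q^n\mathcal S_n={}&\frac{A^{L^2+3}}B\Big(\frac{A+B}{2A^2}\Big)^{LK}\Big(\frac{4AB}{(A+B)^2}\Big)^{K^2}\\&\times\exp\Big(-\sigma L\alpha+\frac{(A-B)^2}4K\alpha+\frac{\sigma A^2}2\alpha^2+\sigma(1+3\sigma)s\Big).\end{aligned}\tag{B.2}$$
For $\alpha=s=0$ this is Lehn's formula, proved by Marian–Oprea–Pandharipande and Voisin [30].

To include the insertions, restore $t$. The series then has the form (4.5), with arguments $t+L$ and $\mathfrak qe^{\alpha+sp}$. Homogeneity gives $\mathcal F_0=t^2f_0(\mathfrak q/t^3)$ and $\mathcal F_1=tf_1(\mathfrak q/t^3)$. With $\mathfrak d=\mathfrak q\,d/d\mathfrak q$, the coefficients of $L^2$ and $LK$ in Lehn's formula say that
$$\tfrac12(2-3\mathfrak d)(1-3\mathfrak d)f_0=\log A,\qquad(1-3\mathfrak d)f_1=\log\frac{A+B}{2A^2}.$$
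These equations have unique power series solutions, given by
$$\mathfrak df_0=\sigma+3\sigma^2,\qquad\mathfrak df_1=\tfrac14(A-B)^2.$$
One checks this using $\mathfrak d\sigma=\sigma A^2/B^2$, $(1-3\mathfrak d)\sigma=-2\sigma/B^2$ and $(1-3\mathfrak d)(AB)=A/B^3$.

In the exponent of (4.5), the coefficients of $L\alpha$, $K\alpha$, $\alpha^2$ and $s$ are respectively $(2-3\mathfrak d)\mathfrak df_0$, $\mathfrak df_1$, $\frac12\mathfrak d^2f_0$ and $\mathfrak df_0$. This proves (B.2).

Finally, extract the coefficient of $\mathfrak q^n$ as a residue, using $d\mathfrak q/\mathfrak q=B^2d\sigma/(\sigma A^2)$. The total exponent in (B.1) is
$$-\tfrac12A(A\lambda+B\beta)\alpha+A^2\big(\tfrac12\sigma\alpha^2+\tfrac14(6\sigma-1)s\big).$$
Taking weight $d$ produces a factor $(-A)^d$, whose sign cancels the $(-1)^d$ in (B.1). Apart from the measure, the powers of $A$ combine to $A^{d-4n+c^2+3}=1$. What remains is the residue of (4.7) at $A=B=1$.
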